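\documentclass[10pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Rectangles inscribed in affine images of spiralling curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Jordan curve without hairpins inscribes a square, or any other given rectangle, after a linear map that is arbitrarily close to the identity.
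Such curves may have arbitrarily tight spirals and arbitrarily narrow necks.
The area integral along them can therefore diverge, and the known arguments that keep inscribed rectangles from shrinking to a point break down.
We construct instead a holomorphic strip with a friction term, which describes a rectangle that moves along the curve and shrinks.
Friction reduces its motion to translations, and a winding number argument for sums of four paths shows that translations cannot carry area into a point.
\end{abstract}

\section{Introduction}

A Jordan curve $\gamma\subset\CC$ \emph{inscribes} a quadrilateral $Q$ if it contains the vertices of a similar copy of~$Q$.
Toeplitz~\cite{Toe} asked in 1911 whether every Jordan curve inscribes a square.
Matschke~\cite{Mat} asked more generally whether continuous curves inscribe all isosceles trapezoids and, following Makeev, whether smooth curves inscribe all circular quadrilaterals.
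He proved both statements for convex curves; see also Akopyan and Avvakumov~\cite{AA}.
Greene and Lobb~\cite{GL1,GL2} settled the smooth case.
The continuous case is open even for squares.

For arbitrary Jordan curves, Greene and Lobb~\cite{GL4} found rectangles with a set of aspect ratios of positive measure, but their theorem does not prescribe the ratio.
For a prescribed rectangle the strongest result is due to Asano and Ike~\cite{AI1}, after earlier work of Tao~\cite{Tao} and Greene--Lobb~\cite{GL3}.
It covers the \emph{Liouville regular} curves, along which the area integral $\int y\,dx$ has a continuous primitive in a suitable limiting sense.
These include rectifiable curves, curves of finite $p$-variation for $p<2$, and quasicircles~\cite{AI1,AI2,LP}.
What escapes this theory is spiralling.
An arc of tiny diameter that winds often enough encloses a large area, counted with multiplicity, and then area no longer distinguishes small rectangles from large ones.
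Hugelmeyer~\cite{H2} has proposed a conjectural approach to isolated singularities of arbitrary complexity.

We allow such spirals, and in exchange we perturb the Euclidean structure of the plane.

\begin{question}\label{qu}
Given a Jordan curve $\gamma$ and a rectangle $Q$, are there linear maps $T$ arbitrarily close to the identity such that $T\gamma$ inscribes~$Q$?
\end{question}

Modulo similarities this gives only two parameters, and it does not smooth the curve at all.

For a path $c$ let $W_c(z)$ be the winding number around $z$ of $c$ closed up by its chord.
Put $\|c\|=\int|W_c|$, where we integrate over the complement of this loop.
We say that $\gamma$ has \emph{no hairpins} if there is a constant $K$ such that
\begin{equation}\label{eqHairpin}
(\diam\alpha)^2\le K\big(|p-q|^2+\|\alpha\|\big)
\end{equation}
for every subarc $\alpha$ of $\gamma$, with endpoints $p$ and~$q$.
In words, an arc that nearly closes up has to enclose a definite amount of area.
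Without the term $\|\alpha\|$, applied to the smaller arc from $p$ to $q$, this is Ahlfors' condition for quasicircles.

\begin{theorem}[Rectangles]\label{thmMain}
Let $\gamma$ be a Jordan curve without hairpins and let $Q$ be a rectangle.
Then $T\gamma$ inscribes $Q$ for a dense set of $T\in\mathrm{GL}_2(\RR)$.
In particular, $\gamma$ inscribes a square for a dense set of Euclidean structures on the plane.
\end{theorem}

Having no hairpins is an affine invariant, and any parallelogram is a linear image of $Q$.
So the following form is equivalent, and it is the one we prove.

\begin{theorem}[Parallelograms]\label{thmPar}
Let $\gamma$ be a Jordan curve without hairpins, $0<\theta<\pi$ and $0<\eta\le1$.
Then there are $m,u,u'\in\CC$ with
\begin{equation}\label{eqPar}
m\pm u\in\gamma,\qquad m\pm u'\in\gamma,\qquad u\ne0,\qquad |u'-e^{i\theta}u|\le\eta|u|.
\end{equation}
\end{theorem}

\begin{example}
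Let $h:(0,1]\to\RR$ be continuous and monotone, with $h=0$ on $[\frac12,1]$.
Apply the map $z\mapsto e^{ih(|z|)}z$ to the boundary of the upper half of the unit disc.
The resulting double spiral has no hairpins, however fast $h$ grows at~$0$.

Only subarcs $\alpha$ in the open unit disc need an argument.
Let $b=\max_\alpha|z|$. We may assume $|p-q|<b/10$, so that the chord misses the disc $B=\{|z|\le b/2\}$.
If $0\in\alpha$, then $\alpha$ cuts $B$ into two halves with different winding numbers.
Otherwise $\alpha$ misses $B$.
Then it either turns by more than $\pi$, and $W_\alpha\ne0$ on $B$, or by at most $\pi$, and its diameter is comparable to $|p-q|$.

The area integral $\frac12\int r^2\,dh(r)$ along an arm diverges as soon as $h$ grows like $r^{-2}$; compare the spirals in~\cite{AI2}.
In general, \eqref{eqHairpin} does not require spirals to be round, isolated or rectifiable.
\end{example}

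\paragraph{A local version.}
A cusp violates~\eqref{eqHairpin}.
However, the condition is only needed where the curve is wild.
Call a point of $\gamma$ \emph{wild} if it has no neighborhood in $\gamma$ of finite length.

\begin{theorem}[Local version]\label{thmLocal}
Theorems~\ref{thmMain} and~\ref{thmPar} remain true if~\eqref{eqHairpin} is assumed only for the subarcs that lie in some neighborhood of the set of wild points.
\end{theorem}

These results fall short of Toeplitz' conjecture in two ways.
We do not prove that $T$ can be the identity, since the parallelograms might shrink as $\eta\to0$.
Nor do we answer Question~\ref{qu} for curves on which hairpins accumulate at wild points; see Remark~\ref{remLimit}.

\paragraph{Basic ideas and outline.}
Suppose that~\eqref{eqPar} has no solution.
Following Hugelmeyer~\cite{H1} and Greene--Lobb~\cite{GL1,GL3}, we regard rectangles as intersection points of the torus $\gamma\times\gamma$ with a rotated copy of it.
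In Section~\ref{secStrip} we deform the Riemann map of $\gamma$ into a strip between these tori, whose energy lies strictly between $0$ and the area $A$ enclosed by~$\gamma$.
This uses Gromov's degree argument~\cite{Gro} with a loop of boundary conditions, as in Akveld and Salamon~\cite{AS}.
The absence of parallelograms leaves room for an extra term in the Cauchy--Riemann equation, which acts like dry friction on the diagonal of the rectangle.

In Section~\ref{secArea} we read the strip as a moving rectangle that shrinks at both ends.
By the area identity of Karasev~\cite{Kar}, Tao~\cite{Tao} and Matschke~\cite{Mat}, the energy is a multiple of $A$, unless the motion concentrates area in arbitrarily small discs.
Friction makes every change of size or direction expensive, so the only danger comes from long translations.
These are studied in Section~\ref{secTranslation}, which is the heart of the paper.
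Section~\ref{secProof} finishes the proof.

\paragraph{Notation.}
We fix $\theta$ and $\eta$ and assume throughout, for a contradiction:
\begin{equation}\tag{H}\label{H}
\text{there are no $m,u,u'$ satisfying~\eqref{eqPar}.}
\end{equation}
By Lebesgue's density theorem, a set of positive measure contains a similar copy of every finite set.
Hence $\gamma$ has measure zero.
Let $\Omega$ be its interior and $A=|\Omega|$.

On $\CC^2$ we use coordinates $(m,u)$ and the four vertex functions
\[
z_k=m+\omega_ku,\qquad(\omega_1,\ldots,\omega_4)=(1,e^{i\theta},-1,-e^{i\theta}),
\]
with signs $\sigma_k=(-1)^{k+1}$.
For $\lambda=\frac12(x\,dy-y\,dx)$ the area identity reads
\begin{equation}\label{eqLambda}
\Lambda:=2m^*\lambda+2u^*\lambda=z_1^*\lambda+z_3^*\lambda=z_2^*\lambda+z_4^*\lambda.
\end{equation}

We use two standard facts on the winding function $W$ of a $1$-cycle.
First, if the cycle has length $L<\infty$, then $\int|W|\le L^2$, and $\int W$ is the integral of $\lambda$ over the cycle.
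Second, suppose that the cycle bounds a continuous map of a disc that is smooth in the interior.
Then at almost every point off the cycle, $|W|$ is at most the number of preimages, and the integral of this number is the area of the map.
For holomorphic maps, $W$ equals the number of preimages.

Constants $C$, and those implied by $O(\cdot)$, depend only on $K,\theta,\eta$.
The number $\eps>0$ is sufficiently small in terms of $K,\theta,\eta$, and constants $C_\eps$ may also depend on~$\eps$.

\section{A holomorphic strip with friction}\label{secStrip}

This section does not use~\eqref{eqHairpin}.
Let $S=\RR\times[0,1]$, with coordinate $\zeta=s+it$, and let $D=\partial_s+i\partial_t$.
Fix a smooth function $\psi\ge0$ with integral $1$, supported in $|\zeta-i/2|\le1/10$.
For $j\in\ZZ$ and a function $u$ on $S$ put
\[
u_j=\int_S\psi(\zeta-j)\,u,\qquad \Delta_j=u_{j+1}-u_j,\qquad \chi_j(\zeta)=\int_j^{j+1}\psi(\zeta-x)\,dx.
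\]
Then $\int\chi_j\,\partial_su=\Delta_j$.
We consider maps $f=(m,u):S\to\CC^2$ with
\begin{equation}\label{eqCR}
Dm=0,\qquad Du=F:=\sum_jF_j\chi_j,\qquad F_j\in\CC,\quad|F_j|\le\eps|u_j|.
\end{equation}
They are holomorphic for $t<0.4$ and for $t>0.6$.
Since $\partial_tu=i\partial_su-iF$,
\begin{equation}\label{eqDensity}
f^*d\Lambda=2\big(|\partial_sf|^2-\langle\partial_su,F\rangle\big)\,ds\,dt.
\end{equation}

\begin{proposition}\label{propStrip}
There is a bounded continuous map $f:S\to\CC^2$, smooth in the interior, that solves~\eqref{eqCR} and has the following properties.
\begin{enumerate}
\item[a)] $z_1,z_3\in\gamma$ for $t=0$, and $z_2,z_4\in\gamma$ for $t=1$.
\item[b)] $\langle F_j,\Delta_j\rangle=-\eps|u_j||\Delta_j|$ for all $j$.
\item[c)] The energy $E=2\int_S|\partial_sf|^2+2\eps\sum_j|u_j||\Delta_j|$ satisfies $0<E<A$.
\end{enumerate}
\end{proposition}

Let $\DD$ be the closed unit disc, and let $\varphi:\DD\to\overline\Omega$ be a Riemann map.
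It is a homeomorphism by Carath\'eodory's theorem.
Put $\varphi_n(\xi)=\varphi((1-1/n)\xi)$ and $\gamma_n=\varphi_n(\partial\DD)$.
These analytic curves converge uniformly to $\gamma$ and enclose areas $A_n\nearrow A$.
In particular, close points of $\gamma_n$ are joined by small subarcs, uniformly in~$n$.

\subsection{The approximating curves}

Identify $S\cup\{\pm\infty\}$ conformally with $\DD$ such that $\zeta=0$ corresponds to $1$.
Let $\zeta=n$ correspond to $e^{ix_n}$, where $0<x_n<2\pi$.
A \emph{profile} is a smooth non-decreasing function $\vartheta:\RR\to\RR$ with $\vartheta(0)=0$ and $\vartheta(x+2\pi)=\vartheta(x)+\pi$.
We impose the following boundary conditions on $f:\DD\to\CC^2$.
\begin{enumerate}
\item[(B1)] The $4\pi$-periodic loop $Z(x)=m(e^{ix})+e^{i\vartheta(x)}u(e^{ix})$ lies in $\gamma_n$ and has degree one.
\item[(B2)] $Z(0)=\varphi_n(1)$, $Z(2\pi)=\varphi_n(-1)$, and $\varphi_n^{-1}Z(x_n+2\pi)=-\varphi_n^{-1}Z(x_n)$.
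\end{enumerate}
Condition (B1) places $f(e^{ix})$ on the Lagrangian torus $\{m\pm e^{i\vartheta(x)}u\in\gamma_n\}$.
Choose a profile $\vartheta_n$ that vanishes modulo $\pi$ on the lower edge of $S$, and that equals $\theta$ on the part $|s|\le2n$ of the upper edge.

\begin{lemma}\label{lemDisc}
For $0\le\nu\le1$, equation~\eqref{eqCR} has a solution satisfying (B1) and (B2) for the profile $(1-\nu)x/2+\nu\vartheta_n(x)$, with
\[
F_j=-\frac{\nu\eps\,|u_j|^2\Delta_j}{\sqrt{|u_j\Delta_j|^2+1/n}}\quad\text{for }|j|\le n-5,\qquad F_j=0\quad\text{otherwise.}
\]
All solutions are bounded independently of $n$ and $\nu$, and they satisfy
\begin{equation}\label{eqEnergy}
2\int_S|\partial_sf|^2+2\sum_j\langle-F_j,\Delta_j\rangle+\int_0^{2\pi}|u(e^{ix})|^2\,d\vartheta(x)=A_n.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eqLambda} we have $A_n=\int Z^*\lambda=\int_{\partial\DD}f^*\Lambda+\int|u|^2d\vartheta$.
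Stokes' theorem and~\eqref{eqDensity} give~\eqref{eqEnergy}.
All terms on its left hand side are non-negative.

The maximum principle bounds $m$.
The function $G(\zeta)=e^{-\zeta^2}/(2\pi\zeta)$ is a fundamental solution of $D$, and it is integrable over $\RR\times[-1,1]$.
So $u-G*F$ is holomorphic and bounded on $S$, and $|G*F|\le C\eps\sup|u|$.
The maximum principle now gives $\sup|u|\le\diam\gamma+C\eps\sup|u|$, which bounds~$u$.

\emph{Compactness.}
Fix $n$ and take a sequence of solutions.
We may assume that $\nu$ and the finitely many $F_j$ converge.
The uniform bound gives smooth subconvergence in the interior.
Near $\partial\DD$ the maps are holomorphic with totally real boundary conditions, so the usual bubbling analysis applies~\cite[Ch.~4]{MS}.
At a point where the derivatives blow up, rescaling yields a non-constant holomorphic disc with boundary on a rotated copy of $\gamma_n\times\gamma_n$.
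Its area is a positive multiple of $A_n$.

By~\eqref{eqEnergy}, there is thus at most one such point.
If there is one, it takes all the energy.
Away from it the sequence then converges to a solution with $\partial_sf=0$ and $\int|u|^2d\vartheta=0$.
This limit is holomorphic for large $|s|$, hence constant, and it has $u=0$.
But one of $1$ and $e^{ix_n}$ is not the bubble point, and there (B2) forces $u\ne0$.
So no bubbling occurs, and the space of solutions over $0\le\nu\le1$ is compact.

\emph{The case $\nu=0$.}
Here $Z(x)=z(e^{ix/2})$ for the holomorphic function $z(\xi)=m(\xi^2)+\xi u(\xi^2)$, and $(m,u)\mapsto z$ is a bijection.
By the argument principle, (B1) says that $z=\varphi_n\circ B$ for an automorphism $B$ of $\DD$.
By (B2), $B$ fixes $\pm1$ and maps a second diameter to a diameter.
So it fixes $0$ and is the identity.
Thus there is exactly one solution.

In the same way, the kernel of the linearized problem consists of those vector fields $a+b\cos x+c\sin x$ on the circle that vanish at $0$ and $\pi$ and take equal values at $x_n/2$ and $x_n/2+\pi$.
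It is therefore zero.

\emph{Degree.}
The solutions are the zeros of a smooth family of Fredholm sections over the $W^{1,p}$-maps satisfying (B1) and (B2), where $p>2$.
The term $F$ has finite rank and does not affect the index.
The Maslov index of (B1) is $2-1=1$: the loop $Z$ contributes $2$, and the half turn $e^{-i\vartheta}$ contributes $-1$.
As (B2) consists of three real conditions, the Riemann--Roch formula~\cite[App.~C]{MS} gives the index $2+1-3=0$.
Hence the solution for $\nu=0$ is regular.
By compactness and the homotopy invariance of the mod~$2$ degree~\cite{Sma}, there is a solution for every~$\nu$.
\end{proof}

\subsection{Passing to the limit}

\begin{lemma}\label{lemBox}
Let $\Gamma$ be $\gamma$ or some $\gamma_n$, with interior $\Omega'$.
Let $R$ be a rectangle or a half disc whose boundary is divided into two arcs $I$ and $J$.
Let $z:R\to\CC$ be continuous, and holomorphic in the interior, with $z(I)\subset\Gamma$.
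Let $\alpha\subset\Gamma$ be a subarc from the initial to the final point of $z|_I$.
Suppose that a closed disc $B$ contains $\alpha\cup z(J)$, and that the area of $z$ is less than $|\Omega'\setminus B|$.
Then $z(R)\subset B$, and almost every point off $z(J)$ has $W_\alpha+W_{z|_J}$ preimages.
\end{lemma}

\begin{proof}
The winding function of $z|_{\partial R}$ is $W_\alpha+W_{z|_J}+l\one_{\Omega'}$ for some $l\in\ZZ$.
The first two terms vanish outside $B$, so the area bound forces $l=0$.
Hence $z(R)\subset B\cup\Gamma$, and the open mapping theorem gives $z(R)\subset B$.
\end{proof}

By the Courant--Lebesgue lemma, a function of bounded area maps suitable small semicircles around a boundary point to short paths.
Thus Lemma~\ref{lemBox} has the following consequence.
Holomorphic functions with boundary values on $\gamma_n$, whose areas stay below a constant smaller than $A$, are equicontinuous up to the boundary as $n\to\infty$.

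\begin{proof}[Proof of Proposition~\ref{propStrip}]
Let $f_n$ be a solution from Lemma~\ref{lemDisc} for $\nu=1$.
We claim that
\[
\int_{|s-n|\le2}|\partial_sf_n|^2\ge c
\]
for some $c>0$ and all large $n$.
Otherwise, by equicontinuity, a subsequence of $f_n(\cdot+n)$ converges uniformly on $[-1,1]\times[0,1]$ to a constant.
Its four vertices lie on $\gamma$, and it has $u\ne0$ by (B2).
This contradicts~\eqref{H}.

Since $|\partial_sz_k|^2\le2|\partial_sf|^2$, each $z_k\circ f_n$ has area at most $A-2c$ near the edges of $\{|s|\le n-2\}$.
So a subsequence of $f_n$ converges locally uniformly on $S$, and smoothly in the interior.
We may assume that each $F_j$ converges as well.
The limit satisfies~\eqref{eqCR}, a) and b).
Moreover $E\le A-2c$ by~\eqref{eqEnergy}, and $u(0)\ne0$ by (B2).

If $E=0$, then $m$ is constant and $u$ depends only on $t$, with total variation $\int_0^1|F|\,dt\le\eps|u_0|$.
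Then $m$, $u(0)$ and $e^{i\theta}u(i)$ solve~\eqref{eqPar}.
Hence $E>0$.
\end{proof}

\section{The moving rectangle and its area}\label{secArea}

Fix $f$ as in Proposition~\ref{propStrip}, and regard the $z_k$ as functions on $S$.
We follow each vertex along two paths:
\[
\begin{aligned}
a_k(s)&=z_k(s,0),& c_k(s)&=z_k(s,\tfrac16)&&\text{for }k=1,3,\\
a_k(s)&=z_k(s,1),& c_k(s)&=z_k(s,\tfrac56)&&\text{for }k=2,4.
\end{aligned}
\]
The paths $a_k$ lie on $\gamma$, and the paths $c_k$ are smooth.
Put
\[
d_j^2=\int_{|s-j|\le3}|\partial_sf|^2,\qquad e_j=d_j^2+|u_j||\Delta_j|,\qquad E_{pq}=\sum_{j=p}^qe_j.
\]
Then $\sum_je_j<\infty$.
Choose $s_j\in[j,j+\frac12]$ at which $\int_0^1|\partial_sf|^2dt$ is at most its average over this interval.
Let $I_j=[s_j,s_{j+1}]$, $\mu(s)=m(s,\frac12)$ and $m_j=\mu(s_j)$.

\begin{lemma}\label{lemClose}
\begin{enumerate}
\item[a)] The paths $c_k|_{I_j}$ and $\mu|_{I_j}$ have length $O(d_j)$.
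The vertical path $f(s_j,\cdot)$ has length $O(d_j+\eps|u_j|)$ and lies within that distance of $(m_j,u_j)$.
Furthermore $u_j\to0$ as $|j|\to\infty$.
\item[b)] If $|j|$ is large, then for all $s\in I_j$ and $0\le t\le1$,
\[
m(s,t)=m_j+O(d_j),\qquad a_k(s),\,c_k(s)=m_j+\omega_ku_j+O(d_j+\eps|u_j|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) The first claim is Cauchy's estimate.
From $\Delta_l=\int\chi_l\,\partial_su$ we get $u_l=u_j+O(d_j)$ for $|l-j|\le2$.
So for $j-\frac12\le s\le j+2$, the function $F$ and its first derivatives are $O(d_j+\eps|u_j|)$.
Interior estimates for $D$ give the same bound for $\nabla u$ on $[j-\frac14,j+\frac32]\times[\frac16,\frac56]$.
Together with the choice of $s_j$, this proves the second claim.

The four points $a_k(s_j)\in\gamma$ are therefore $m_j+\omega_ku_j+O(d_j+\eps|u_j|)$.
Their alternating sum is $2m(s_j,0)-2m(s_j,1)=O(d_j)$, which tends to zero.
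If a subsequence of $u_j$ had a non-zero limit, these points would subconverge to a solution of~\eqref{eqPar}.

b) Let $k$ be odd; the even case is the same.
The function $z_k$ is holomorphic on $R=I_j\times[0,\frac16]$ and has area $O(d_j^2)$ there.
It maps the union $J$ of the two vertical sides and the upper side to a path of length $O(d_j)$.
Let $\alpha$ be the smaller subarc of $\gamma$ from $a_k(s_j)$ to $a_k(s_{j+1})$.
For large $|j|$, Lemma~\ref{lemBox} applies and gives $\|\alpha\|=O(d_j^2)$.
Now~\eqref{eqHairpin} yields $\diam\alpha=O(d_j)$.
A second application of Lemma~\ref{lemBox} shows that $\diam z_k(R)=O(d_j)$.
The claims follow from this, from Cauchy's estimate for $m$, and from~a).
\end{proof}

Part b) is the only place where we use~\eqref{eqHairpin}.

Let $L_j$ be the sum of the oriented segments $[c_1(s_j),c_2(s_j)]$ and $[c_3(s_j),c_4(s_j)]$.
For $p\le q$, let $W_{pq}$ be the winding function of the cycle
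\[
\sum_k\sigma_k\,c_k|_{[s_p,s_q]}+L_q-L_p.
\]
It records where the motion of the rectangle deposits signed area.
It is integrable, and it is additive: $W_{pq}+W_{ql}=W_{pl}$.

\begin{lemma}[Area argument]\label{lemArea}
Put $\rho_j=|u_j|+d_j$. Then
\[
\int W_{pq}=2\int_{[s_p,s_q]\times[\frac16,\frac56]}|\partial_sf|^2+2\eps\sum_{p\le j<q}|u_j||\Delta_j|+O(\rho_p^2+\rho_q^2).
\]
\end{lemma}

\begin{proof}
By~\eqref{eqDensity} and Proposition~\ref{propStrip}~b), the right hand side is the integral of $f^*d\Lambda$ over $[s_p,s_q]\times[\frac16,\frac56]$.
The error term absorbs those $\chi_j$ that are cut by a vertical side.
By Stokes' theorem and~\eqref{eqLambda}, this integral differs from $\int W_{pq}$ by one term for each $j\in\{p,q\}$.
Up to sign, that term is the integral of $\lambda$ over the chain $L_j-z_1(v)-z_3(v)$, where $v=\{s_j\}\times[\frac16,\frac56]$.
Since $z_1+z_3=z_2+z_4$, the total displacement of this chain is zero.
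So its $\lambda$-integral does not change when we move the origin to $m_j$, and hence it is $O(\rho_j^2)$.
\end{proof}

A \emph{bump of size $\delta$} is a $(2/\delta)$-Lipschitz function $g:\CC\to[0,1]$ that is supported in a disc of radius~$2\delta$.
The next estimate says that area cannot concentrate.
The point is that it is uniform in~$\delta$.

\begin{proposition}\label{propSpread}
There is a $j_0$ such that for every bump $g$, and for $j_0\le p\le q$ or $p\le q\le-j_0$,
\[
\Big|\int g\,W_{pq}\Big|\le C_\eps\Big(E_{pq}+\max_{p\le j\le q}|u_j|^2\Big).
\]
\end{proposition}

\section{Translating rectangles}\label{secTranslation}

In this section we prove Proposition~\ref{propSpread}.
All indices $j$ are so large in absolute value that Lemma~\ref{lemClose}~b) applies and $|u_j|<\diam\gamma$.

Call an interval $[p,q]$ of indices \emph{calm} if $r:=|u_p|>0$ and
\[
d_j\le\eps r,\qquad|u_j-u_p|\le\eps r\qquad\text{for all }p\le j\le q.
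\]
On a calm interval the rectangle is almost translated along $\mu$.
More precisely, Lemma~\ref{lemClose} provides $\tau=C\eps r$ such that for $s\in[s_p,s_q]$ and $0\le t\le1$,
\begin{equation}\label{eqCalm}
|a_k(s)-\mu(s)-\omega_ku_p|\le\tau,\quad|c_k(s)-\mu(s)-\omega_ku_p|\le\tau,\quad|m(s,t)-\mu(s)|\le\tau,
\end{equation}
and $\diam\mu(I_j)\le\tau$ for $p\le j\le q$.
We may assume $\tau\le\eta r/10^4$.
By~\eqref{H}, for every $z\in\CC$,
\begin{equation}\label{eqFree}
\sum_k\sigma_ky_k\ne0\quad\text{whenever}\quad y_k\in\gamma\ \text{ and }\ |y_k-z-\omega_ku_p|\le\eta r/4\ \text{ for all }k.
\end{equation}
The strength of~\eqref{eqFree} is that the four vertices may be taken at four different times.

\subsection{Sums of four paths}

Let $y_k:J_k\to\CC$, $1\le k\le4$, be paths on compact intervals.
Suppose that $P(\mathbf t)=\sum_ky_k(t_k)$ has no zero on the box $J_1\times\dots\times J_4$, and let $\Phi$ be a continuous argument of $P$.
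Where $\re P\ne0$, the \emph{label} of $\mathbf t$ is the multiple of $\pi$ closest to $\Phi(\mathbf t)$.
It is locally constant.
It is an even multiple where $\re P>0$ and an odd multiple where $\re P<0$.

\begin{lemma}\label{lemLabel}
Suppose that each $\re y_k$ has oscillation at most $l$.
Then all points with $\re P>l$ have the same label, and so do all points with $\re P<-l$.
\end{lemma}

\begin{proof}
Start at a point with $\re P>l$.
Move the coordinates, one after the other, to fixed maximizers of the $\re y_k$.
During a move $\re P$ drops by at most $l$, and at the end of the move it is at least as large as before.
So it stays positive.
The second claim is symmetric.
\end{proof}

\begin{lemma}\label{lemLog}
Suppose that each $\re y_k$ has oscillation exactly $L>0$.
Then there is a constant $\Phi_0$ such that
\[
|\Phi(\mathbf t)-\Phi_0|\le C\log\Big(2+\frac{L}{|\re P(\mathbf t)|}\Big)\qquad\text{for all }\mathbf t.
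\]
\end{lemma}

\begin{proof}
Fix $\mathbf t$ with $\re P(\mathbf t)\ne0$.
For $0<l\le L$ choose increasing intervals $J_k(l)\ni t_k$ on which $\re y_k$ has oscillation exactly $l$, with $J_k(L)=J_k$.
Let $B(l)$ be their product, and let $M^\pm(l)$ be the maximum of $\pm\re P$ on $B(l)$.
Both functions are non-decreasing, and $M^++M^-=4l$.
So both are continuous.
Call a point of $B(l)$ \emph{$l$-extreme} if $|\re P|\ge2l$ there.
Such points exist for every~$l$.

Let $l\le l'\le\frac32l$.
We claim that the labels of an $l$-extreme and an $l'$-extreme point differ by at most~$\pi$.
If $\re P$ has the same sign at both points, the labels agree by Lemma~\ref{lemLabel} applied to $B(l')$.
Otherwise $M^+(l'')=M^-(l'')=2l''$ for some $l''\in[l,l']$.
In $B(l'')$, go from a maximizer of $\re P$ to a minimizer by moving one coordinate at a time.
Then $\re P\ge0$ during the first two moves, and $\re P\le0$ during the last two.
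Hence the labels at the two ends of this path differ by exactly~$\pi$.
By Lemma~\ref{lemLabel} applied to $B(l')$, they are the labels of the two given points.
This proves the claim.

The point $\mathbf t$ is $l$-extreme for $l=\min(L,|\re P(\mathbf t)|/2)$.
Applying the claim logarithmically often, we reach an $L$-extreme point.
The box $B(L)$ does not depend on $\mathbf t$, and the labels of all its $L$-extreme points are within $\pi$ of each other.
\end{proof}

\subsection{The vertices do not wind}

From now on we fix a calm interval $[p,q]$, with $r$ and $\tau$ as above.

\begin{lemma}\label{lemWind}
Let $p\le p'\le q'\le q$ and $J=[s_{p'},s_{q'}]$.
If $\diam\mu(J)\le\eta r/40$, then
\[
\int|W_{p'q'}|\le C(r^2+E_{p'q'}).
\]
\end{lemma}

\begin{proof}
In this proof all paths are restricted to $J$.
The function $W_{p'q'}-\sum_k\sigma_kW_{c_k}$ is the winding function of a polygonal cycle of length $O(r)$.
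So it suffices to bound each $\|c_k\|$.
We treat $k=1$; the other cases are the same.

Consider the path
\[
b=a_2+a_4-a_3=a_1+2m(\cdot,1)-2m(\cdot,0).
\]
The map $z_1$ on $J\times[0,\frac16]$ is a homotopy from $a_1$ to $c_1$.
The map
\[
(s,t)\mapsto z_1(s,t/3)+2m(s,1-t)-2m(s,t),\qquad0\le t\le\tfrac12,
\]
is a homotopy from $b$ to $c_1$.
Both have area $O(E_{p'q'})$, and both move the endpoints along paths of length $O(r)$.
Hence there is a function $N\ge0$ with $\int N\le C(r^2+E_{p'q'})$ such that
\begin{equation}\label{eqHomotopy}
|W_{c_1}-W_{a_1}|\le N\ \text{ a.e.},\qquad|W_{c_1}-W_b|\le N\ \text{ a.e.\ off }b.
\end{equation}

Prolong each $a_k$ along $\gamma$ until it first reaches distance $\eta r/8$ from its former endpoint.
As $8\arcsin(8/30)<\pi$, we can rotate the coordinates such that each of these four displacements has real part at least $L=\eta r/30$ in absolute value.
The original paths have diameter less than $L$.
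So we can stop each prolongation when the real part of the whole path has oscillation exactly~$L$.

Let $y_k$ be $\sigma_k$ times the $k$-th prolonged path.
By~\eqref{eqFree} their sum $P$ has no zero, and $P(s,s',s',s')=a_1(s)-b(s')$.
In particular $a_1$ and $b$ are disjoint.
Put
\[
H(z)=\sum_w\log\Big(2+\frac{L}{|\re(z-w)|}\Big),
\]
where $w$ runs over the four endpoints of $a_1$ and $b$.
The increment of $\arg(a_1-b(s'))$ along $J$ is a difference of two values of $\Phi$.
So Lemma~\ref{lemLog} gives $|W_{a_1}|\le CH$ on $b$, and likewise $|W_b|\le CH$ on~$a_1$.
(On a chord we read $2\pi W$ as the increment of the argument along the path.
Elsewhere these two numbers differ by at most~$\pi$.)

Now move an arbitrary point $z$ vertically upwards, until it meets $a_1\cup b$ or else to infinity.
This does not change $H$.
It changes $W_{a_1}$ and $W_b$ only by a bounded amount, as each chord is crossed at most once.
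So for almost every $z$, either $|W_{a_1}(z)|\le CH(z)$, or $z\notin b$ and $|W_b(z)|\le CH(z)$.
With~\eqref{eqHomotopy} we obtain $|W_{c_1}|\le N+CH$ almost everywhere.
Finally, $W_{c_1}$ is supported in a disc of radius $r$, and the integral of $H$ over this disc is $O(r^2)$.
\end{proof}

\subsection{The center does not turn back}

\begin{lemma}\label{lemStraight}
Let $s<s'<s''$ lie in $[s_p,s_q]$, and suppose that $\diam\mu([s,s''])\le\eta r/10$.
Then $\mu(s')$ lies within $20\tau$ of the segment $[\mu(s),\mu(s'')]$.
\end{lemma}

\begin{proof}
Suppose not.
After a Euclidean motion of the plane and a new choice of the three times within $[s,s'']$, the function $X=\re\mu$ satisfies
\[
X(s)=X(s'')=0,\qquad X(s')=h>20\tau,\qquad0\le X\le h\ \text{ on }[s,s''].
\]
By~\eqref{eqFree}, the function $P=a_2(t_2)+a_4(t_4)-a_1(t_1)-a_3(t_3)$ has no zero on $[s,s'']^4$.
By~\eqref{eqCalm}, $\re P$ is within $4\tau$ of $X(t_2)+X(t_4)-X(t_1)-X(t_3)$, and the real part of each summand has oscillation at most $h+2\tau$.
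Let $\phi^\pm$ be the common label of the points with $\pm\re P>h+2\tau$, as given by Lemma~\ref{lemLabel}.

Write $\mu_0=m(\cdot,0)$ and $\mu_1=m(\cdot,1)$.
Then
\[
P(x,x',x,x')=2\big(\mu_1(x')-\mu_0(x)\big),
\]
so $\mu_0$ and $\mu_1$ are disjoint on $[s,s'']$.
Call a time \emph{central} if $|X-h/2|\le\tau$ there.
We claim:
\begin{quote}
If one of $x,x'$ is central and the other lies in $\{s,s',s''\}$, then $(x,x',x,x')$ has label $\phi^+$ or $\phi^-$, according to the sign of $\re P$.
\end{quote}
For example, let $x$ be central and $x'=s'$.
Move $t_1$ from $x$ to $s$.
On the way $\re P\ge h/2-5\tau>0$, and at the end $\re P\ge3h/2-5\tau>h+2\tau$.
The other cases are symmetric.

Consider the first passage $[s,s']$.
Both $\mu_0$ and $\mu_1$ cross the line $\re z=h/2$ during it.
So this line contains an open segment that misses $\mu_0([s,s'])\cup\mu_1([s,s'])$ and has endpoints $\mu_0(x)$ and $\mu_1(x')$, with central $x,x'\in[s,s']$.
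Let $z$ lie on this segment.
We compute the winding number around $z$ of $m$ on the boundary of $[s,s']\times[0,1]$, rounding arguments to the closest multiple of $\pi$ at the four corners.

The images of the vertical sides miss the line, so they contribute nothing.
Sliding $z$ to $\mu_1(x')$ shows that the rounded argument of $\mu_0-z$ increases by $\phi^--\phi^+$ from $s$ to $s'$.
Sliding $z$ to $\mu_0(x)$ shows that the rounded argument of $\mu_1-z$ increases by $\phi^+-\phi^-$.
Thus the winding number is $(\phi^--\phi^+)/\pi$.
Since $m$ is holomorphic, $\phi^-\ge\phi^+$.

The second passage $[s',s'']$ crosses the line in the opposite direction, and the same computation gives $\phi^+\ge\phi^-$.
But $\phi^+$ is an even and $\phi^-$ an odd multiple of $\pi$, a contradiction.
\end{proof}

Put $\kappa=\eta/100$.
We cut the calm interval into \emph{steps}.
Let $p_0=p$, and let $p_{n+1}$ be the first index $j\in(p_n,q]$ with $|m_j-m_{p_n}|\ge\kappa r$.
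This stops at some $p_N$.
Write $v_n=m_{p_n}$ and $x_n=s_{p_n}$.
On each $[x_n,x_{n+1}]$, and on the remainder $[x_N,s_q]$, the path $\mu$ has diameter at most $\eta r/40$.

Lemma~\ref{lemStraight} still allows $\mu$ to turn slowly around a large loop.
This is excluded because $\gamma$ does not cross itself.

\begin{lemma}\label{lemMonotone}
There is a unit vector $e$ with $\langle v_{n+1}-v_n,e\rangle\ge\kappa r/2$ for all $0\le n<N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemStraight}, $\mu([x_n,x_{n+1}])$ lies within $O(\eps r)$ of $[v_n,v_{n+1}]$.
By the same lemma, the vectors $v_{n+1}-v_n$ have arguments $\beta_n\in\RR$ with $\beta_{n+1}-\beta_n=O(\eps)$.
As $\cos1>\frac12$, it suffices to show that all $\beta_n$ lie in an interval of length~$2$.
Let $M=\lceil1000/\kappa\rceil$.
Any $M+1$ consecutive $\beta_n$ differ by $O(\eps)$, so we may assume $N>M$.

Fix $k$ modulo $4$, and let $w=(\omega_{k+1}-\omega_k)u_p$ be the corresponding side of the rectangle.
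Then $r/C\le|w|\le2r$.
Using the Riemann map, push $a_{k+1}$ by at most $\tau$ to a path $\tilde a$ in $\Omega$.
It is disjoint from $a_k$.
So there is a continuous argument $\Theta(s,s')$ of
\[
\tilde a(s')-a_k(s)=w+\mu(s')-\mu(s)+O(\eps r),\qquad s,s'\in[s_p,s_q].
\]

If $s\in[x_n,x_{n+1}]$ and $s'\in[x_{n+M},x_{n+M+1}]$, this vector makes an angle of less than $0.01$ with $e^{i\beta_n}$.
Consecutive boxes of this kind share a corner.
So after adding a multiple of $2\pi$ to $\Theta$,
\[
|\Theta(x_n,x_{n+M})-\beta_n|\le0.01+O(\eps)\qquad\text{for }0\le n\le N-M.
\]
On the diagonal we have $\Theta=\beta^*+O(\eps)$, for one fixed argument $\beta^*$ of~$w$.

Suppose that $n\le N-M$ and $|\sin(\beta_n-\beta^*)|\ge0.05$.
For $s=x_n$ and $x_n\le s'\le x_{n+M}$, the above vector stays on one side of the line $\RR e^{i\beta_n}$.
So $\Theta$ varies by less than $\pi$ there, and
\[
|\beta_n-\beta^*|<\pi+0.02.
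\]
The sequence $\beta_0,\ldots,\beta_{N-M}$ moves in steps of size $O(\eps)$.
It follows that its convex hull contains no interval $[\beta-0.1,\beta+0.1]$ with $\beta\in\beta^*+\pi+2\pi\ZZ$.

As $k$ varies, these numbers $\beta$ fill a coset of $\frac\pi2\ZZ$.
So the convex hull has length at most $\frac\pi2+0.2$.
The remaining $\beta_n$ enlarge it by $O(\eps)$.
\end{proof}

\subsection{Proof of Proposition~\ref{propSpread}}

Let $g$ be a bump of size $\delta$.
We first show that on a calm interval,
\begin{equation}\label{eqCalmBound}
\Big|\int g\,W_{pq}\Big|\le C(r^2+E_{pq}).
\end{equation}
Put $p_{N+1}=q$ and $W_n=W_{p_np_{n+1}}$ for $0\le n\le N$.
The function $W_n$ is supported in the disc of radius $2r$ around $v_n$.
On this disc $g$ differs from $g(v_n)$ by at most $C\min(1,r/\delta)$.
By Lemma~\ref{lemMonotone}, at most $C(1+\delta/r)$ of these discs meet the support of $g$.
Together with Lemma~\ref{lemWind} this gives
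\[
\sum_n\int\big|g-g(v_n)\big|\,|W_n|\le C(r^2+E_{pq}),\qquad\sum_n\big|g(v_{n+1})-g(v_n)\big|\le C.
\]
By Lemma~\ref{lemArea}, all partial sums of the numbers $\int W_n$ are $O(r^2+E_{pq})$.
Summation by parts gives the same bound for $\sum_ng(v_n)\int W_n$.
This proves~\eqref{eqCalmBound}.

Now let $[p,q]$ be arbitrary.
For a single index, Lemma~\ref{lemClose}~a) gives $\int|W_{j,j+1}|\le C(|u_j|+d_j)^2$.
We decompose $[p,q]$ from left to right.
Suppose that we have arrived at $j<q$.

If $u_j=0$ or $d_j>\eps|u_j|$, we split off $[j,j+1]$.
It contributes at most $C_\eps e_j$.

Otherwise let $l\le q$ be maximal such that $[j,l]$ is calm, and put $r=|u_j|$.
If $l=q$, we apply~\eqref{eqCalmBound} and stop.
If $l<q$, we split off $[j,l+1]$, which contributes at most $C(r^2+E_{jl})$.
By maximality, $d_{l+1}>\eps r$ or $|\Delta_j|+\dots+|\Delta_l|>\eps r$.
In both cases $r^2\le C_\eps E_{j,l+1}$.
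This is where the friction is used.

In the sum of all these bounds, each $e_j$ is counted at most twice.
The proposition follows.\qed

\section{Closing up the strip}\label{secProof}

\begin{proof}[Proof of Theorem~\ref{thmPar}]
For $p<0<q$, let $N_k$ count the preimages under $z_k$ in $[s_p,s_q]\times[0,\frac16]$ if $k$ is odd, and in $[s_p,s_q]\times[\frac56,1]$ if $k$ is even.
These functions are dominated by one integrable function that does not depend on $p$ and $q$.
Put $U_{pq}=W_{pq}+\sum_kN_k$.
By~\eqref{eqLambda} and Lemmas~\ref{lemClose}~a) and~\ref{lemArea},
\begin{equation}\label{eqTotal}
\int U_{pq}\to E\qquad\text{as }p\to-\infty,\ q\to\infty.
\end{equation}

The function $U_{pq}$ is the winding function of $\sum_k\sigma_ka_k|_{[s_p,s_q]}$, closed up at each end $j\in\{p,q\}$ by paths of length $O(|u_j|+d_j)$.
These paths join $a_1(s_j)$ to $a_2(s_j)$, and $a_3(s_j)$ to $a_4(s_j)$.
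If we replace them by small subarcs of $\gamma$, we obtain a cycle in $\gamma$.
Hence, almost everywhere,
\begin{equation}\label{eqInteger}
U_{pq}+V_q-V_p=n_{pq}\one_\Omega,\qquad n_{pq}\in\ZZ.
\end{equation}
Here $V_j$ is the winding function of the cycle formed by the two subarcs and the two paths they replace.
It is supported in a disc $B_j$ around $m_j$ whose radius tends to zero.

Take $p=-q$, and let $\delta\to0$ be a positive upper bound for the radii of $B_{\pm q}$.
Let $g_\pm$ be $(1/\delta)$-Lipschitz bumps of size $\delta$ that equal $1$ on $B_{\pm q}$.
Then $g=g_++(1-g_+)g_-$ is a sum of two bumps.
It takes values in $[0,1]$ and equals $1$ on both discs.
Multiplying~\eqref{eqInteger} by $1-g$ gives
\[
n_{-q,q}\int_\Omega(1-g)=\int U_{-q,q}-\int g\,U_{-q,q}.
\]
Fix a large $j$.
The measure of the support of $g$ tends to zero as $q\to\infty$.
So $W_{-j,j}$ and the $N_k$ contribute $o(1)$ to the last integral.
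By Proposition~\ref{propSpread}, the two tails $W_{-q,-j}$ and $W_{jq}$ contribute at most
\[
C_\eps\Big(\sum_{|l|\ge j}e_l+\sup_{|l|\ge j}|u_l|^2\Big),
\]
which is arbitrarily small for large $j$.
Thus the last integral tends to zero.
By~\eqref{eqTotal}, the integers $n_{-q,q}$ converge to $E/A$.
This is impossible, since $0<E<A$.
Hence~\eqref{H} is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $\theta$ be the angle between the diagonals of $Q$, and let $T_0\in\mathrm{GL}_2(\RR)$.
Apply Theorem~\ref{thmPar} to $T_0\gamma$ with a small $\eta$.
The linear map $T$ with $Tu=u$ and $Tu'=e^{i\theta}u$ tends to the identity as $\eta\to0$, and $TT_0\gamma$ inscribes~$Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLocal}]
All accumulation points of $m_j$ lie on $\gamma$.
Call an end of the strip \emph{tame} if it has an accumulation point that is not wild.
Along the corresponding subsequence, the length of the cycle defining $V_j$ tends to zero, and so does $\int|V_j|$.
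At an end that is not tame, the subarcs in the proof of Lemma~\ref{lemClose}~b) eventually lie in the given neighborhood of the wild points.
So Proposition~\ref{propSpread} holds at such an end.

If neither end is tame, the proof above applies unchanged.
If both are tame, we integrate~\eqref{eqInteger} along the two subsequences and use~\eqref{eqTotal}.
Suppose that only one end is tame, say the negative one.
Fix $p$ in its subsequence, and let $g$ be a bump that equals $1$ on $B_q$ and whose size tends to zero.
Multiply~\eqref{eqInteger} by $1-g$, integrate, and let first $q\to\infty$ and then $p\to-\infty$.
In each case $E/A$ is a limit of integers, which is again a contradiction.
\end{proof}

\begin{remark}\label{remLimit}
On a curve with hairpins, the path $a_k$ can run through a long thin hairpin at almost no cost of energy, while $c_k$ passes straight across its mouth.
Then $a_k$ leaves the region where~\eqref{eqFree} holds, and the arguments of Section~\ref{secTranslation} do not apply.
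Everything else above is valid for all Jordan curves.
So a proof of Proposition~\ref{propSpread} that avoids Lemma~\ref{lemClose}~b) would answer Question~\ref{qu} in full.
\end{remark}

\end{document}
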